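\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal regularity for L\'evy noise]{Maximal regularity for L\'evy driven stochastic convolutions: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic convolution, Poisson random measure, maximal regularity, martingale type, real interpolation, Muckenhoupt weights}

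\begin{abstract}
We extend the maximal regularity theorem of Brze\'zniak and Hausenblas to independent time and interpolation exponents and to Muckenhoupt weights. We determine the exact range of these exponents and the optimal norm for the jump coefficient. In UMD spaces of type $2$ we prove that maximal $L^r$-regularity in $D(A^{1/2})$, $r>2$, holds for Poisson noise if and only if it holds for Brownian noise.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the spatial regularity of the solution of
\[
du(t)+Au(t)\,dt=\int_S\xi(t,z)\,\tilde\eta(dt,dz),\qquad u(0)=0 .
\]
Here $-A$ generates an analytic semigroup on a Banach space $E$ of martingale type $p\in(1,2]$, and $\tilde\eta$ is a compensated Poisson random measure with intensity $dt\,\nu(dz)$. The solution is the stochastic convolution
\begin{equation}\label{eq:SC}
u(t)=SC(\xi)(t)=\int_0^t\int_S e^{-(t-s)A}\xi(s,z)\,\tilde\eta(ds,dz).
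\end{equation}
Brze\'zniak and Hausenblas \cite{BH} proved that, for $0<\theta<1-\frac1p$,
\begin{equation}\label{eq:BH}
\EE\int_0^\infty|u(t)|^p_{D_A(\theta+\frac1p,p)}\,dt\le C\,\EE\int_0^\infty\!\!\int_S|\xi(t,z)|^p_{D_A(\theta,p)}\,\nu(dz)\,dt .
\end{equation}
In \eqref{eq:BH} the martingale type, the time exponent and the interpolation index are one and the same number. We separate them. Without weights, our main inequality reads
\begin{equation}\label{eq:intro}
\boxed{\begin{aligned}
\EE\int_0^\infty|u(t)|^r_{D_A(\theta+\frac1p,q)}\,dt\le{}& C\,\EE\int_0^\infty\Big(\int_S|\xi(t,z)|^p_{D_A(\theta,q)}\,\nu(dz)\Big)^{r/p}dt\\
&+C\,\EE\int_0^\infty\!\!\int_S|\xi(t,z)|^r_{D_A(\theta+\frac1p-\frac1r,r)}\,\nu(dz)\,dt .
\end{aligned}}
\end{equation}
Let $\theta\in\RR$, $1<r<\infty$ and $1\le q\le\infty$. We show that \eqref{eq:intro} holds for all $E$, $A$, $\nu$ \emph{if and only if} $q\ge\min\{p,r\}$, and $q<\infty$ in case $p=2<r$. The last term cannot be weakened for any $E$ or $A$.

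For Wiener noise, estimates of this kind go back to Da Prato \cite{DP} and Da Prato and Lunardi \cite{DL}. The later theory \cite{NVW,LV} also treats the domain of $A^{1/2}$. We transfer this part of the theory to jumps as well, by deriving the Poisson estimate directly from the Brownian one.

\begin{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for a two-sided bound. Constants may depend on the spaces, the operator, the exponents and the weight, but not on the integrand or on $\nu$. The norm of $L^r(\Omega)$, scalar or vector valued, is $\|\cdot\|_r$. The Muckenhoupt classes on $\RR$ are $\cA_\rho$, their union is $\cA_\infty$, and $\MM$ is the Hardy--Littlewood maximal operator; see \cite[Chapter 7]{Gra}. For a function $\psi$ on $(0,\infty)$ we put $\psi_\delta(h)=\delta^{-1}\psi(h/\delta)$.
\end{Notation}

\section{Main results}

Let $(S,\mathcal S,\nu)$ be a $\sigma$-finite measure space. On a filtered probability space satisfying the usual conditions, let $\eta$ be a Poisson random measure relative to the filtration, with intensity $\mu=dt\otimes\nu$, and let $\tilde\eta=\eta-\mu$. A function $F$ on $\Omega\times\RR_+\times S$ with values in a separable Banach space $V$ is called \emph{regular} if it is predictable, bounded, and vanishes outside $\Omega\times[0,T]\times S_0$ for some $T<\infty$ and $\nu(S_0)<\infty$. Then $I_t(F)=\int_{(0,t]\times S}F\,d\tilde\eta$ is defined path by path, and is a martingale. We put $I=I_\infty$. If $V$ has martingale type $p$, then by \cite[Appendix B]{BH}
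\begin{equation}\label{eq:type}
\EE|I(F)|^p\lesssim\EE\int|F|^p\,d\mu .
\end{equation}

Let $-A$ generate an exponentially stable analytic $C_0$-semigroup on a separable Banach space $E$. (On bounded time intervals, stability is arranged by a shift.) Fix $p\in(1,2]$ and $\theta\in\RR$, put $\sigma=\theta+\frac1p$, and fix an integer $m>\max\{\sigma,0\}$. For $\alpha<m$ let
\[
|x|_{\alpha,q}=\big\|\tau^{m-\alpha}A^me^{-\tau A}x\big\|_{L^q(\RR_+,\frac{d\tau}\tau;E)} .
\]
For $\alpha>0$ this is a norm of $D_A(\alpha,q)=(E,D(A^m))_{\alpha/m,q}$, see \cite[1.14.5]{Tri}. For $\alpha\le0$ it is a norm of the corresponding extrapolation space. Given $1<r<\infty$ and $w\in\cA_\infty$, define
\[
w_t(\tau)=\int_t^{t+\tau}w(s)\,ds,\qquad
[x]_t=\Big(\int_0^\infty|\tau^{m-\sigma}A^me^{-\tau A}x|^r\,w_t(\tau)\,\frac{d\tau}\tau\Big)^{1/r}.
\]
This is the trace norm at time $t$. If $w=1$, then $[x]_t=|x|_{\sigma-1/r,r}$. If $w=|t|^\kappa$ with $\kappa\ge0$, then $[x]_t^r\simeq t^\kappa|x|^r_{\sigma-1/r,r}+|x|^r_{\sigma-(1+\kappa)/r,r}$.

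Below, $\xi$ is a regular $D(A^m)$-valued integrand and $u=SC(\xi)$. Remark \ref{rem:density} deals with general integrands.

\begin{theorem}\label{th:main}
Let $E$ have martingale type $p$. Let $1<r<\infty$ and $1\le q\le\infty$ satisfy
\begin{equation}\label{eq:range}
q\ge\min\{p,r\},\qquad\text{and}\qquad q<\infty\ \text{ if }\ p=2<r .
\end{equation}
Let $w\in\cA_{r/p}$ if $r>p$, and $w\in\cA_\infty$ if $r\le p$. Then
\begin{equation}\label{eq:main}
\begin{aligned}
\EE\sup_{t\ge0}\,[u(t)]_t^r+\EE\int_0^\infty|u(t)|_{\sigma,q}^r\,w(t)\,dt
\lesssim{}&\EE\int_0^\infty\Big(\int_S|\xi(t,z)|^p_{\theta,q}\,\nu(dz)\Big)^{r/p}w(t)\,dt\\
&+\EE\int_0^\infty\!\!\int_S[\xi(t,z)]_t^r\,\nu(dz)\,dt .
\end{aligned}
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $r\le p$, the first term on the right can be omitted.
\item[(ii)] If $q,r>p$ and $E$ has martingale type larger than $p$, then $|\xi|_{\theta,q}$ can be replaced by the weaker norm $|\xi|_{\theta,\infty}$.
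\item[(iii)] If \eqref{eq:range} fails, then \eqref{eq:intro} is false for a self-adjoint $A$ on $E=\ell^2$.
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:BH} is the case $r=q=p$, $w=1$. For Wiener noise in UMD spaces of type $2$, independent exponents and Muckenhoupt weights are due to Lorist and Veraar \cite{LV}, who ask for a theory covering other noises. For jump noise, Mikulevicius and Pragarauskas \cite{MP} obtained sharp Sobolev and Besov estimates for stable-like operators on $\RR^d$, with one exponent $r\ge2$ in time and space. The two kinds of terms in \eqref{eq:intro} already appear there. See also \cite{CY} for the heat equation, and \cite{BGV} for the variational setting with $r=2$. We know of no earlier sharp estimate for jump noise with independent exponents or with weights.

Next let $w=1$, and let $Y$ be the space in which $u$ is measured. Call $f:S\to D(A^m)$ \emph{simple} if it has finitely many values and its support has finite measure. For such $f$ put
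\[
N(f)=\sup_{T>0}\,T^{-1/r}\,\|SC(1_{[0,T]}f)\|_{L^r(\Omega\times\RR_+;Y)} .
\]
If a norm $\|\cdot\|_X$ on functions of $z$ satisfies $\|u\|_{L^r(\Omega\times\RR_+;Y)}\lesssim\|\xi\|_{L^r(\Omega\times\RR_+;X)}$, then $N(f)\lesssim\|f\|_X$. So a norm which satisfies this estimate and is equivalent to $N$ is the weakest possible one. Define
\[
\|f\|_{\rho,q}=\big\|\tau^{m-\sigma+1/\rho}A^me^{-\tau A}f\big\|_{L^q(\RR_+,\frac{d\tau}\tau;L^\rho(\nu;E))} .
\]
By Fubini's theorem, $\|f\|_{\rho,\rho}$ is the norm of $L^\rho(\nu;D_A(\sigma-\frac1\rho,\rho))$. By Minkowski's inequality, $\|f\|_{p,q}\le\|f\|_{L^p(\nu;D_A(\theta,q))}$ for $q\ge p$.

\begin{theorem}\label{th:opt}
Let $w=1$ and $Y=D_A(\sigma,q)$. For all $E$, $A$, $\nu$, $q$ and $r$ we have $N(f)\gtrsim\|f\|_{r,r}$. Suppose now that $E$ has martingale type $p$ and $p\le q,r<\infty$, and put
\[
\|f\|_R=\|f\|_{p,q}+\|f\|_{q\wedge r,q\wedge r}+\|f\|_{r,r} .
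\]
\begin{enumerate}
\item[(a)] $\|u\|_{L^r(\Omega\times\RR_+;Y)}\lesssim\|\xi\|_{L^r(\Omega\times\RR_+;R)}$.
\item[(b)] If $E$ is a Hilbert space and $p=2$, then $N(f)\simeq\|f\|_R$ for all $A$ and $\nu$.
\item[(c)] Let $\nu$ be non-atomic and $f$ simple, and let $A$ act coordinatewise on $\ell^p(E)$, which also has martingale type $p$. There are simple $\ell^p(E)$-valued $f_n$ with $|A^me^{-\tau A}f_n(z)|=|A^me^{-\tau A}f(z)|$ for all $\tau,z$, and $\liminf_nN(f_n)\gtrsim\|f\|_R$.
\end{enumerate}
\end{theorem}

Thus the optimal norm is found in every space of martingale type $p$ when $r\le\min\{p,q\}$, and in Hilbert spaces when $2\le q,r<\infty$. In the remaining cases of Theorem \ref{th:opt} we claim only what (c) gives: $R$ is optimal for the class of all spaces of martingale type $p$, among norms depending on the sizes $|A^me^{-\tau A}f(z)|$. The geometric hypothesis is also close to necessary.

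\begin{prop}\label{prop:geom}
Let $E$ be any separable Banach space, $\theta>0$ and $\nu(S)=\infty$. Then \eqref{eq:BH} holds if and only if $D_A(\theta,p)$ has martingale type $p$.
\end{prop}

We turn to the domain of $A^{1/2}$. In the next two theorems $p=2$, $\theta=0$ and $\sigma=\frac12$, and $Y=D(A^{1/2})$ carries the norm $|A^{1/2}x|$. Let $W$ be a real Brownian motion.

\begin{theorem}\label{th:transfer}
Let $E$ be a UMD space of type $2$, let $2<r<\infty$ and $w\in\cA_{r/2}$. The following are equivalent.
\begin{enumerate}
\item[(W)] For all deterministic, compactly supported step functions $g:\RR_+\to D(A^m)$,
\[
\EE\int_0^\infty\Big|\int_0^tA^{1/2}e^{-(t-s)A}g(s)\,dW(s)\Big|^rw(t)\,dt\lesssim\int_0^\infty|g(t)|^r\,w(t)\,dt .
\]
\item[(P)] For every Poisson random measure $\eta$ and every $\xi$,
\begin{align*}
\EE\sup_{t\ge0}\,[u(t)]_t^r+\EE\int_0^\infty|A^{1/2}u(t)|^rw(t)\,dt
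\lesssim{}&\EE\int_0^\infty\Big(\int_S|\xi(t,z)|^2\,\nu(dz)\Big)^{r/2}w(t)\,dt\\
&+\EE\int_0^\infty\!\!\int_S[\xi(t,z)]_t^r\,\nu(dz)\,dt .
\end{align*}
\item[(P$'$)] The inequality in {\rm(P)} holds for one $\eta$ with $\nu(S)=\infty$.
\end{enumerate}
\end{theorem}

No functional calculus is assumed here. By \cite{LV}, Brownian stochastic maximal regularity for one exponent implies (W) for all $r>2$ and all $w\in\cA_{r/2}$, so it implies (P) in this whole range. In the other direction, \cite{LNVW} gives an operator on $\ell^2(\ell^4)$ with a bounded $H^\infty$-calculus which fails (W) for $w=1$. It therefore fails (P) as well. On Lebesgue spaces we can again name the optimal norm. The following is the jump counterpart of \cite[Theorem 1.1]{NVW}.

\begin{theorem}\label{th:Lq}
Let $E=L^q(\cO)$ with $2\le q<\infty$, let $2<r<\infty$, and let $A$ have a bounded $H^\infty$-calculus of angle less than $\pi/2$. Put
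\[
\|f\|_{R_*}=\|f\|_{L^q(\cO;L^2(\nu))}+\|f\|_{q\wedge r,q\wedge r}+\|f\|_{r,r} .
\]
Then $\|A^{1/2}u\|_{L^r(\Omega\times\RR_+;E)}\lesssim\|\xi\|_{L^r(\Omega\times\RR_+;R_*)}$, and $N(f)\simeq\|f\|_{R_*}$.
\end{theorem}

Example \ref{ex:ros} shows that, on general Banach lattices, the $L^2(\nu;E)$-norm in (P) cannot be replaced by a square function as in $R_*$.

\begin{remark}\label{rem:density}
All the estimates extend by density. For instance, let $\theta>0$ and $q<\infty$, and let either $r>p$, or $r=p$ and $w=1$. Suppose that $\xi$ is predictable and the right side of \eqref{eq:main} is finite. Take sets $S_n\uparrow S$ of finite measure, and let $\xi_n$ be $e^{-A/n}\xi$ restricted to $\{t\le n,\ z\in S_n,\ |\xi|_{\theta,q}\le n\}$. These integrands are regular. By dominated convergence they tend to $\xi$ in both norms on the right of \eqref{eq:main}, and hence in $L^p(\Omega\times[0,T]\times S;E)$. So \eqref{eq:main} holds for the usual stochastic convolution of $\xi$. If $w=1$, this process has a c\`adl\`ag version in $D_A(\sigma-\frac1r,r)$.
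\end{remark}

\begin{remark}
The preprint version of \cite{BH} displays \eqref{eq:BH} with a free second index $q$ on both sides. In general only $q=p$ is possible. For $q>p$, the bound $N(f)\gtrsim\|f\|_{p,p}$ would force $D_A(\theta,q)=D_A(\theta,p)$. For $q<p$, the first example in the proof of Theorem \ref{th:main}(iii) applies.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

This section proves the positive statements of Theorem \ref{th:main}, and Theorem \ref{th:opt}(a). The probabilistic inequalities that we need are in Appendix \ref{app}.

Let $Y$ be the closure of $D(A^m)$ in one of the spaces $D_A(\sigma,q)$, $1\le q\le\infty$, or let $Y=D(A^{1/2})$ with $\sigma=\frac12$. For $x\in D(A^m)$ put
\[
k(h)=|e^{-hA}x|_Y,\qquad \beta(\tau)=\tau^{m-\sigma}|A^me^{-\tau A}x|,\qquad \Delta_j=2^{j(m-\sigma)}A^me^{-2^jA}\quad(j\in\ZZ).
\]
Since the semigroup is bounded, $k(h)\lesssim k(h')$ for $h'\le h$, and $\beta(\tau)\lesssim\beta(\tau')$ for $\tau/2\le\tau'\le\tau$. In particular $|x|_{\sigma,q}\simeq\|(\Delta_jx)_j\|_{\ell^q(E)}$. For every choice of $Y$ we have $|x|_{\sigma,\infty}\lesssim|x|_Y\lesssim|x|_{\sigma,1}$; for $D(A^{1/2})$ see \cite[1.15.2]{Tri}.

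\begin{lem}\label{lem:orbit}
Let $\rho\ge1$, $\alpha>0$ and $w\in\cA_\infty$. Then $k(h)\lesssim h^{-1/p}|x|_{\theta,\infty}$, and
\begin{gather}
k(h)^\rho\lesssim\int_{h/2}^\infty(\tau/h)^\alpha\beta(\tau)^\rho\,\frac{d\tau}\tau,\label{eq:k}\\
\int_0^\infty k(h)^r\,w(t+h)\,dh\simeq[x]_t^r\qquad\text{uniformly in }t.\label{eq:trace}
\end{gather}
\end{lem}

\begin{proof}
Split the integral defining $|e^{-hA}x|_{\sigma,1}$ at $\tau=h$. This gives
\[
k(h)\lesssim\beta(h)+\int_h^\infty\beta(\tau)\,\frac{d\tau}\tau\lesssim\int_{h/2}^\infty\beta(\tau)\,\frac{d\tau}\tau .
\]
The first claim follows from $\beta(\tau)\le\tau^{-1/p}|x|_{\theta,\infty}$, and \eqref{eq:k} from H\"older's inequality.

As $w\in\cA_\infty$, there is $\alpha_0>0$ with $w_t(h)\lesssim(h/\tau)^{\alpha_0}w_t(\tau)$ for $h\le2\tau$. For $\alpha<\alpha_0$, summing over dyadic intervals gives $\int_0^{2\tau}(\tau/h)^\alpha w(t+h)\,dh\lesssim w_t(\tau)$. With \eqref{eq:k} and Fubini's theorem this proves the upper bound in \eqref{eq:trace}. For $h\le\tau/2$ we have $k(h)\gtrsim|e^{-hA}x|_{\sigma,\infty}\gtrsim\beta(\tau)$. Since $w$ is doubling,
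\[
\beta(\tau)^rw_t(\tau)\lesssim\int_{\tau/4}^{\tau/2}k(h)^rw(t+h)\,dh .
\]
Integration against $d\tau/\tau$ gives the lower bound.
\end{proof}

The supremum in \eqref{eq:main} needs no separate work. The following argument is a form of the dilation method; compare the Gaussian $L^2$-version in \cite[Proposition 2.1]{VW}.

\begin{lem}\label{lem:doob}
For any $E$ we have $\EE\sup_t[u(t)]_t^r\lesssim\EE\int_0^\infty|u(t)|_Y^r\,w(t)\,dt$.
\end{lem}

\begin{proof}
Let $V=L^r(\RR_+,w;Y)$, and let $F(s,z)\in V$ be the function $t\mapsto1_{t\ge s}e^{-(t-s)A}\xi(s,z)$. Then $F$ is regular, $I(F)=u$, and $I_s(F)(s+h)=e^{-hA}u(s)$ for $h\ge0$. By \eqref{eq:trace}, $[u(s)]_s\lesssim|I_s(F)|_V$. Now apply Doob's inequality.
\end{proof}

\begin{lem}\label{lem:dual}
Let $1<\rho<\infty$ and $w\in\cA_\rho$, and let $\psi\ge0$ be nonincreasing and integrable on $(0,\infty)$. Let $b\ge0$ and $\delta>0$ be measurable on $\RR_+\times\Lambda$, where $(\Lambda,dy)$ is $\sigma$-finite. Then
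\[
\Big\|t\mapsto\int_0^t\!\int_\Lambda b(s,y)\,\psi_{\delta(s,y)}(t-s)\,dy\,ds\Big\|_{L^\rho(w)}\lesssim\Big\|\int_\Lambda b(\cdot,y)\,dy\Big\|_{L^\rho(w)} .
\]
\end{lem}

\begin{proof}
Test against $\varphi\ge0$. For every $\delta$ we have $\int_s^\infty\varphi(t)\psi_\delta(t-s)\,dt\le\|\psi\|_{L^1}\MM\varphi(s)$, and $\MM$ is bounded on the dual space $L^{\rho'}(w^{1-\rho'})$.
\end{proof}

The next lemma is the main device of the paper. It gives each jump $x$ at time $s$ its own time scale $\delta$. Before time $s+\delta$ the jump is treated individually, and afterwards as a part of Gaussian-like noise.

\begin{lem}\label{lem:scale}
Let $r>p$ and $w\in\cA_{r/p}$. Let $a=a(x)$ be a continuous norm on $D(A^m)$ such that $k(h)\le ah^{-1/p}$. There are $\eps\in(0,1]$ and a Borel function $\delta=\delta(s,x)>0$, defined for $s\ge0$ and $x\neq0$, such that
\begin{gather}
k(h)^p\lesssim a^ph^{-1}(h/\delta)^\eps\qquad\text{for }0<h\le2\delta,\label{eq:near}\\
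a^r\delta^{-r/p}w_s(\delta)+\int_\delta^\infty a^rh^{-r/p}(h/\delta)^\eps\,w(s+h)\,dh\lesssim[x]_s^r .\label{eq:far}
\end{gather}
\end{lem}

\begin{proof}
Put $\Theta(h)=a^rh^{-r/p}w_s(h)$. The weight belongs to $\cA_{r/p-\eps_0}$ for some $\eps_0\in(0,1)$. Hence $w_s(h_2)\lesssim(h_2/h_1)^{r/p-\eps_0}w_s(h_1)$ for $h_1\le h_2$, that is,
\begin{equation}\label{eq:Theta}
\Theta(h_2)\lesssim(h_1/h_2)^{\eps_0}\,\Theta(h_1).
\end{equation}
So the continuous function $\Theta$ tends to $\infty$ at $0$ and to $0$ at $\infty$. Let $\delta$ be the smallest solution of $\Theta(\delta)=[x]_s^r$. It is Borel, because $\delta\le c$ if and only if the infimum of $\Theta$ over the rationals in $(0,c)$ is at most $[x]_s^r$. For $h\le\delta$, \eqref{eq:trace} and \eqref{eq:Theta} give
\[
k(h)^rw_s(h)\lesssim[x]_s^r=\Theta(\delta)\lesssim(h/\delta)^{\eps_0}a^rh^{-r/p}w_s(h).
\]
This is \eqref{eq:near} with $\eps=\eps_0p/r$; the range $\delta<h\le2\delta$ is covered by the hypothesis. Since $\eps<\eps_0$, the integral in \eqref{eq:far} is at most $C\sum_{n\ge1}2^{n\eps}\Theta(2^n\delta)\lesssim\Theta(\delta)$.
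\end{proof}

Let $F^t(s,z)=1_{s\le t}e^{-(t-s)A}\xi(s,z)$, so that $u(t)=I(F^t)$. Write $\tn{\cdot}$ for the norm of $L^r(\Omega\times\RR_+,\PP\otimes w\,dt)$, and put
\begin{gather*}
J_\rho(t)=\|F^t\|_{L^\rho(\mu;Y)},\qquad G_q(t)=\big\|\big(\|\Delta_jF^t\|_{L^p(\mu;E)}\big)_j\big\|_{\ell^q},\\
\mathfrak a=\tn{\,\|\xi\|_{L^p(\nu;D_A(\theta,\infty))}},\qquad
\mathfrak b^r=\EE\int_0^\infty\!\!\int_S[\xi(t,z)]_t^r\,\nu(dz)\,dt .
\end{gather*}

\begin{prop}\label{prop:det}
For every choice of $Y$ the following hold.
\begin{enumerate}
\item[(1)] If $w\in\cA_\infty$, then $\tn{J_r}\simeq\mathfrak b$.
\item[(2)] If $p<\rho<r$ and $w\in\cA_{r/p}$, then $\tn{J_\rho}\lesssim\mathfrak a+\mathfrak b$.
\item[(3)] If $1\le\rho<r$ and $w\in\cA_{r/\rho}$, then $\tn{J_\rho}\lesssim\tn{\,\|\xi\|_{\rho,\rho}}$.
\item[(4)] If $r>p$, $p\le q\le\infty$ and $w\in\cA_{r/p}$, then $\tn{G_q}\lesssim\tn{\,\|\xi\|_{p,q}}$.
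\end{enumerate}
\end{prop}

\begin{proof}
(1) This is Fubini's theorem combined with \eqref{eq:trace}.

(2) Apply Lemma \ref{lem:scale} with $a=c|x|_{\theta,\infty}$. Write $\rho=(1-\vartheta)p+\vartheta r$, and define $\eps'>0$ by $(1-\vartheta)\eps'=\vartheta\eps$. Put
\begin{equation}\label{eq:psi}
\psi(v)=v^{-1}\min\{v,v^{-1}\}^\alpha
\end{equation}
with $\alpha=\min\{\eps,\eps'\}$, and
\[
L(h)=k(h)^r1_{h\le\delta}+a^rh^{-r/p}(h/\delta)^\eps1_{h>\delta}.
\]
Then
\[
k(h)^\rho\lesssim\big(a^p\psi_\delta(h)\big)^{1-\vartheta}L(h)^\vartheta .
\]
For $h\le\delta$ this follows from \eqref{eq:near}, and for $h>\delta$ from $k(h)\le ah^{-1/p}$. Take $x=\xi(s,z)$ and $h=t-s$. Let $P(t)$ and $Q(t)$ be the integrals of $a^p\psi_\delta(h)$ and $L(h)$ over the points $(s,z)\in(0,t)\times S$ with $\xi(s,z)\neq0$. By H\"older's inequality $J_\rho^\rho\lesssim P^{1-\vartheta}Q^\vartheta$, so $J_\rho\lesssim P^{1/p}+Q^{1/r}$. Lemma \ref{lem:dual}, with exponent $r/p$, gives $\tn{P^{1/p}}\lesssim\mathfrak a$. Fubini's theorem, \eqref{eq:trace} and \eqref{eq:far} give $\tn{Q^{1/r}}\lesssim\mathfrak b$.

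(3) Let $\chi(v)=v^{-1/2}1_{v\le2}$. By \eqref{eq:k}, $k(h)^\rho\lesssim\int_0^\infty\chi_\tau(h)\beta(\tau)^\rho\,d\tau$. Also $\int_0^\infty\beta(\tau)^\rho\,d\tau=|x|^\rho_{\sigma-1/\rho,\rho}$. Apply Lemma \ref{lem:dual} with exponent $r/\rho$, $\Lambda=S\times\RR_+$ and $\delta=\tau$.

(4) For $q=p$ we have $G_p\simeq J_p$ with $Y=D_A(\sigma,p)$, and (3) applies. Let $q>p$, and put $g_i(s)=2^{i(m-\theta)}\|A^me^{-2^iA}\xi(s)\|_{L^p(\nu;E)}$. Then $\|(g_i(s))_i\|_{\ell^q}\simeq\|\xi(s)\|_{p,q}$. Split the time integral in $\|\Delta_jF^t\|^p_{L^p(\mu;E)}$ according to $2^i\le2^j+t-s<2^{i+1}$. Since $(m-\theta)p=(m-\sigma)p+1$, we obtain
\[
\|\Delta_jF^t\|^p_{L^p(\mu;E)}\lesssim\sum_{i\ge j}2^{(j-i)(m-\sigma)p}\,\MM(g_i^p)(t).
\]
Therefore $G_q^p\lesssim\|(\MM(g_i^p))_i\|_{\ell^{q/p}}$. The weighted Fefferman--Stein inequality \cite{AJ} says that $\MM$ is bounded on $L^{r/p}(w;\ell^{q/p})$; for $q=\infty$ the scalar maximal inequality suffices.
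\end{proof}

\begin{proof}[Proof of \eqref{eq:main}, of {\rm(i)} and {\rm(ii)}, and of Theorem \ref{th:opt}{\rm(a)}]
By Lemma \ref{lem:doob} we only need to bound $\tn{\,|u|_{\sigma,q}}$. We apply the results of Appendix \ref{app} to $(\Delta_jF^t)_j$ for each fixed $t$, and then integrate in $t$.

Let $r\le p$. Then $E$ has martingale type $r$. Proposition \ref{prop:ros}, with $p$ and $q$ both replaced by $r$, gives $\tn{\,|u|_{\sigma,r}}\lesssim\tn{J_r}\simeq\mathfrak b$. Since $q\ge r$, this proves (i). It also proves Theorem \ref{th:opt}(a) for $r=p$.

Let $r>p$ and $p\le q<\infty$. With $Y=D_A(\sigma,q)$, Proposition \ref{prop:ros} gives
\[
\tn{\,|u|_{\sigma,q}}\lesssim\tn{G_q}+\tn{J_r}+1_{q<r}\tn{J_q}.
\]
The first two terms are bounded by parts (4) and (1) of Proposition \ref{prop:det}. For the third use (2) if $q>p$, and (3) if $q=p$. This proves \eqref{eq:main}. If $w=1$, we may use (3) for every $q<r$, and this proves Theorem \ref{th:opt}(a).

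Let $r>p$, $q=\infty$ and $p<2$. Choose $p<\rho<\min\{2,r\}$ and $Y=D_A(\sigma,\rho)$. Proposition \ref{prop:infty} gives $\tn{\,|u|_{\sigma,\infty}}\lesssim\tn{G_\infty}+\tn{J_\rho}+\tn{J_r}$, and we conclude by (4), (2) and (1).

For (ii), choose $p<\rho<\min\{q,r\}$ such that $E$ has martingale type $\rho$, and let $Y=D_A(\sigma,\rho)$. Proposition \ref{prop:ros}, with $p$ and $q$ both replaced by $\rho$, gives
\[
\tn{\,|u|_{\sigma,q}}\lesssim\tn{\,|u|_{\sigma,\rho}}\lesssim\tn{J_\rho}+\tn{J_r}\lesssim\mathfrak a+\mathfrak b .\qedhere
\]
\end{proof}

\section{Comparison with the Gaussian case}

In this section $p=2$ and $Y=D(A^{1/2})$. Put $K(h)=A^{1/2}e^{-hA}$ for $h>0$, and $K(h)=0$ for $h\le0$. By analyticity, $\|K(h)\|\lesssim h^{-1/2}$ and $\|K'(h)\|\lesssim h^{-3/2}$ for $h>0$.

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Clearly (P) implies (P$'$). Assume (W). We prove (P) in four steps.

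\emph{Step 1: a majorant.} Apply Lemma \ref{lem:scale} with $a=c|x|$, where $c\ge1$. For $h>0$ and $x\ne0$ put
\[
\zeta(h;s,x)=k(h)^21_{h\le2\delta}+a^2\delta^{-1}1_{h\le\delta}+a^2\delta^2h^{-3}1_{h>2\delta},
\]
and put $\zeta=0$ otherwise. Let $\psi$ be as in \eqref{eq:psi} with $\alpha=\eps$. By \eqref{eq:near}, \eqref{eq:far} and \eqref{eq:trace},
\[
\zeta(h;s,x)\lesssim a^2\psi_\delta(h),\qquad\int_0^\infty\zeta(h;s,x)^{r/2}w(s+h)\,dh\lesssim[x]_s^r .
\]
Define $Z(t)=\int\zeta(t-s;s,\xi(s,z))\,\eta(ds,dz)$. For fixed $t$ the integrand is predictable, so \eqref{eq:pos} applies with exponent $r/2$. After integration in $t$, we bound the compensator by Lemma \ref{lem:dual} and the other term by Fubini's theorem. The result is
\begin{equation}\label{eq:Z}
\tn{Z^{1/2}}\lesssim\tn{\,\|\xi\|_{L^2(\nu;E)}}+\mathfrak b .
\end{equation}

\emph{Step 2: randomisation.} Let $(s_i,z_i)$ be the finitely many atoms of $\eta$ at which $x_i=\xi(s_i,z_i)\ne0$. Write $a_i=a(x_i)$ and $\delta_i=\delta(s_i,x_i)$. Let $\gamma_i$ be independent standard Gaussian variables on another probability space, with expectation $\EE'$. Gaussian sums dominate Rademacher sums, so Lemma \ref{lem:umd} gives
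\[
\EE|A^{1/2}u(t)|^r\lesssim\EE\,\EE'\Big|\sum_i\gamma_iK(t-s_i)x_i\Big|^r .
\]
By \eqref{eq:Z} and Lemma \ref{lem:doob}, it is enough to prove, for each fixed $\omega$, that
\begin{equation}\label{eq:path}
\int_0^\infty\EE'\Big|\sum_i\gamma_iK(t-s_i)x_i\Big|^rw(t)\,dt\lesssim\int_0^\infty Z(t)^{r/2}w(t)\,dt .
\end{equation}

\emph{Step 3: a Brownian integrand which imitates the jumps.} Put $U_i=(s_i,s_i+\delta_i]$ and $b=\sum_ia_i^2\delta_i^{-1}1_{U_i}$, so that $b\le Z$. The endpoints of the $U_i$ cut their union into finitely many intervals, on each of which $b$ is constant. Divide each such interval $U$ into subintervals, one for each $i$ with $U\subset U_i$, of length $|U|a_i^2/(\delta_ib)$. Let $H_i$ be the union of the subintervals given to $i$. The sets $H_i\subset U_i$ are disjoint, and $\int_{H_i}b\,ds=a_i^2$. Define
\[
g=b^{1/2}\sum_i1_{H_i}\frac{x_i}{a_i},\qquad \gamma_i=\frac1{a_i}\int_{H_i}b^{1/2}\,dW,\qquad v(t)=\int_0^tK(t-s)g(s)\,dW(s),
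\]
with $W$ on the second probability space. Then $g$ is a step function with $|g|^2\le b$, and the $\gamma_i$ are indeed independent standard Gaussian variables. Since $v(t)$ and the $\gamma_i$ are jointly Gaussian,
\[
\EE'\big[v(t)\,\big|\,(\gamma_i)_i\big]=\sum_i\gamma_iy_i(t),\qquad y_i(t)=\frac1{a_i^2}\int_{H_i}b(s)K(t-s)x_i\,ds .
\]
Let $\bar y_i(t)=1_{t>s_i+2\delta_i}y_i(t)$. The contraction principle, Jensen's inequality and (W) give
\begin{equation}\label{eq:gauss}
\int_0^\infty\EE'\Big|\sum_i\gamma_i\bar y_i(t)\Big|^rw(t)\,dt\le\int_0^\infty\EE'|v(t)|^rw(t)\,dt\lesssim\int_0^\infty Z(t)^{r/2}w(t)\,dt .
\end{equation}

\emph{Step 4: the error.} The vector $y_i(t)$ is an average of $K(t-s)x_i$ over $s\in U_i$. If $t-s_i>2\delta_i$, the bound on $K'$ gives $|K(t-s_i)x_i-y_i(t)|\lesssim a_i\delta_i(t-s_i)^{-3/2}$. For the other $t$ we have $\bar y_i(t)=0$. In both cases
\[
|K(t-s_i)x_i-\bar y_i(t)|^2\lesssim\zeta(t-s_i;s_i,x_i).
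\]
As $E$ has type $2$, it follows that $\EE'|\sum_i\gamma_i(K(t-s_i)x_i-\bar y_i(t))|^r\lesssim Z(t)^{r/2}$. Together with \eqref{eq:gauss} this proves \eqref{eq:path}, and hence (P).

Finally assume (P$'$). Take sets $B$ with $\lambda=\nu(B)<\infty$ and $\lambda\to\infty$, and let $\xi(t,z)=\lambda^{-1/2}g(t)1_B(z)$. The right side of (P) equals
\[
\int|g|^rw\,dt+\lambda^{1-r/2}\int[g(t)]_t^r\,dt,
\]
and the second term tends to $0$. For fixed $t$, $A^{1/2}u(t)$ converges in law to $\int_0^tK(t-s)g(s)\,dW(s)$. To see this, approximate the piecewise continuous function $s\mapsto K(t-s)g(s)$ uniformly by step functions. Type $2$ controls the error in $L^2(\Omega;E)$ uniformly in $\lambda$, and for step functions the scalar central limit theorem applies. Fatou's lemma now gives (W).
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{th:Lq}]
Apply Proposition \ref{prop:ros} to $A^{1/2}F^t$, with $\Lambda=\cO$, $p=2$, and the scalar field in place of $E$. The terms $J_r$ and $1_{q<r}J_q$ are bounded by parts (1) and (3) of Proposition \ref{prop:det}. For the remaining term we use \cite[Theorem 1.1]{NVW}. For a Hilbert space $H$ and deterministic $g$, this theorem and the It\^o isomorphism give
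\[
\int_0^\infty\Big\|\Big(\int_0^t|K(t-s)g(s)|_H^2\,ds\Big)^{1/2}\Big\|^r_{L^q(\cO)}dt\lesssim\int_0^\infty\|g(t)\|^r_{L^q(\cO;H)}\,dt .
\]
Take $H=L^2(\nu)$ and $g=\xi(\omega)$, and integrate over $\omega$.
\end{proof}

\begin{example}\label{ex:ros}
This example rests on the known failure of Rosenthal's inequality in $\ell^2(\ell^q)$, $q>2$; see \cite[Section 10.2]{LT}. Let $E=\ell^2(\ell^q)$ and let $A$ be the identity, so that (W) holds with $w=1$. Take disjoint sets $B_{ij}$, $1\le i,j\le n$, of measure $1/n$, and put $f=\sum1_{B_{ij}}e_i\otimes e_j$ and $\xi=1_{[0,2]}f$. Then $\|(\int|f|^2d\nu)^{1/2}\|_E=n^{1/q}$ and $\|f\|_{L^\rho(\nu;E)}=n^{1/\rho}$. For $t\in[1,2]$ and large $n$, each row of $u(t)$ has received exactly one jump with probability bounded below, and then its norm is bounded below. So $\EE|u(t)|\gtrsim n^{1/2}$. Hence the square function of $\xi$, together with finitely many $L^\rho(\nu;E)$-norms with $\rho>2$, does not control $u$.
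\end{example}

\section{Proof of the optimality statements}

Throughout this section $w=1$.

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(iii)}]
Let $E=\ell^2$ and $Ae_j=2^je_j$, $j\ge1$, so that $|x|_{\alpha,q}\simeq\|(2^{j\alpha}x_j)_j\|_{\ell^q}$. Let $\nu$ be Lebesgue measure on $\RR_+$, and take $\xi=1_{[0,2]}f$.

Suppose that $q<\min\{p,r\}$. Take disjoint sets $B_j$ with $\nu(B_j)=2^j$, and let $f=\sum_{j\le n}2^{-j\sigma}1_{B_j}e_j$. The right side of \eqref{eq:intro} is at most $C(n^{r/p}+n)$. The variable $2^{j\sigma}u_j(t)$ has the law of the integral of $e^{-h}$ over $[0,2^jt]$ against a standard compensated Poisson process. So $\EE|2^{j\sigma}u_j(t)|\ge c>0$ for $t\in[1,2]$ and $j\le n$. By Jensen's inequality the left side of \eqref{eq:intro} is at least $c'n^{r/q}$. This is impossible for large $n$.

Suppose that $q=\infty$ and $p=2<r$. Let $f=\lambda^{-1/2}1_B\sum_{j\le n}2^{-j\theta}e_j$ with $\nu(B)=\lambda$. As $\lambda\to\infty$, the limit superior of the right side of \eqref{eq:intro} is bounded independently of $n$. For $t\in[1,2]$ the vector $(2^{j\sigma}u_j(t))_{j\le n}$ converges in law to the Gaussian vector with entries $X_j=2^{j/2}\int_0^te^{-2^jh}\,dW(h)$. For $i<j$, integration over $h\le2^{-j}/10$ alone shows that $\EE|X_i-X_j|^2\ge c>0$. Sudakov's minoration \cite[Theorem 3.18]{LT} gives $\EE\max_j|X_j|\gtrsim(\log n)^{1/2}$. By Fatou's lemma, this contradicts \eqref{eq:intro}.
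\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{th:opt} and \ref{th:Lq}]
Let $S_0$ be the support of $f$, and let $u=SC(1_{[0,T]}f)$.

\emph{Short times.} With probability $Te^{-T\nu(S_0)}\nu(dz)$, the set $[0,T]\times S_0$ contains exactly one atom of $\eta$, with mark in $dz$. On this event $u(T)=f(z)+o(1)$ in $D(A^m)$, uniformly as $T\to0$. By \eqref{eq:trace}, $\int_T^\infty|u(t)|_Y^r\,dt\simeq|u(T)|^r_{\sigma-1/r,r}$. Letting $T\to0$ gives $N(f)\gtrsim\|f\|_{r,r}$, for every $Y$.

\emph{Long times.} Put $F(h,z)=e^{-hA}f(z)$. By time reversal, $u(t)$ has the law of $I_t(F)$ for $t\le T$. Since $I_t(F)$ is a martingale, its $L^r(\Omega;Y)$-norm is nondecreasing in $t$. Letting $T\to\infty$ gives $N(f)\ge\|I_t(F)\|_{L^r(\Omega;Y)}$ for every $t$. Put $Z_j=\int_{(0,t]\times S}|\Delta_jF|^p\,d\eta$. In case (b), Lemma \ref{lem:umd} in $\ell^q(E)$ and the Kahane--Khintchine inequalities give
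\begin{equation}\label{eq:low}
N(f)\gtrsim\|(Z_j)_j\|^{1/p}_{L^{r/p}(\Omega;\ell^{q/p})}.
\end{equation}
By Jensen's inequality, the right side is at least $\|(\EE Z_j)_j\|^{1/p}_{\ell^{q/p}}$. As $t\to\infty$,
\[
\EE Z_j\uparrow\|\Delta_jF\|^p_{L^p(\mu;E)}\gtrsim2^{j(m-\theta)p}\|A^me^{-2^{j+1}A}f\|^p_{L^p(\nu;E)},
\]
where we kept only $h\le2^j$. Hence $N(f)\gtrsim\|f\|_{p,q}$. If $q<r$, the $q$-th power of the right side of \eqref{eq:low} is at least
\[
\EE\sum_jZ_j^{q/p}\ge\EE\sum_j\int_{(0,t]\times S}|\Delta_jF|^q\,d\eta\simeq\int_0^t\!\int_S|F|_Y^q\,d\nu\,dh .
\]
Let $t\to\infty$ and use \eqref{eq:trace} with $q$ in place of $r$. This gives $N(f)\gtrsim\|f\|_{q,q}$, and (b) is proved.

For (c), divide $S_0$ into sets $S_1,\dots,S_n$ of equal measure, and put $f_n=\sum_i1_{S_i}\,e_i\otimes f$ and $F_n(h,z)=e^{-hA}f_n(z)$. The compensator of $\Delta_jF_n$ on $(0,t]$ has norm $O(n^{1/p-1})$ in $\ell^p(E)$. With probability tending to one, the atoms in $(0,t]\times S_0$ have their marks in different sets $S_i$. Hence $|I_t(\Delta_jF_n)|^p\to Z_j$ in probability for each $j$. By Fatou's lemma, \eqref{eq:low} holds with $\liminf_nN(f_n)$ on the left. The rest of the argument is unchanged, and $\|f_n\|_{r,r}=\|f\|_{r,r}$.

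In Theorem \ref{th:Lq}, replace $j\in\ZZ$ by $y\in\cO$, and $\Delta_jF$ by $(A^{1/2}F)(y)$. The proof of (b) then shows that $N(f)$ dominates $\|f\|_{q\wedge r,q\wedge r}$, $\|f\|_{r,r}$ and
\[
\Big\|\Big(\int_0^\infty\!\!\int_S|K(h)f(z)|^2\,\nu(dz)\,dh\Big)^{1/2}\Big\|_{L^q(\cO)} .
\]
The bounded $H^\infty$-calculus gives $\|(\int_0^\infty|K(h)x|^2dh)^{1/2}\|_{L^q}\simeq\|x\|_{L^q}$; see \cite[Section 10.4]{HNVW}. Write $f=\sum_i1_{B_i}x_i$ with disjoint $B_i$, apply this equivalence to $x=\sum_i\gamma_i\nu(B_i)^{1/2}x_i$, and take $q$-th moments. By the Kahane--Khintchine inequalities, the last display is equivalent to $\|f\|_{L^q(\cO;L^2(\nu))}$. This proves $N(f)\gtrsim\|f\|_{R_*}$. In both theorems the upper bound for $N$ is a special case of the estimate for $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
The operator $A^{1/p}$ is an isomorphism from $Y=D_A(\sigma,p)$ onto $D_A(\theta,p)$, see \cite[1.15.2]{Tri}. If these spaces have martingale type $p$, then \eqref{eq:type} in $Y$ and Proposition \ref{prop:det}(1) give \eqref{eq:BH}.

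Conversely, assume \eqref{eq:BH}. By Pisier's theorem \cite{Pis} and density, it suffices to test martingale type on Walsh--Paley martingales $\sum_{i\le n}\eps_iv_i$ with $v_i=v_i(\eps_1,\dots,\eps_{i-1})\in D(A^m)$. Take $B$ with $0<\lambda=\nu(B)<\infty$, and put $t_i=i\lambda^{-1}\ln2$ and $P_i=\eta((t_{i-1},t_i]\times B)$. Realise the signs as $\eps_i=1$ if $P_i\ge1$, and $\eps_i=-1$ if $P_i=0$. They are independent and symmetric, and $\EE[P_i-\ln2\,|\,\eps_1,\dots,\eps_n]=\eps_i\ln2$. For $\xi=\sum_i1_{(t_{i-1},t_i]\times B}\,v_i$, Lemma \ref{lem:doob} and \eqref{eq:BH} give
\[
\EE|u(t_n)|^p_{\theta,p}\lesssim\sum_i\EE|v_i|^p_{\theta,p}.
\]
As $\lambda\to\infty$ we have $t_n\to0$, while the law of $(P_i)_i$ stays fixed. So $u(t_n)-\sum_i(P_i-\ln2)v_i\to0$ in $L^p(\Omega;D_A(\theta,p))$. Conditioning on the signs gives $\EE|\sum_i\eps_iv_i|^p_{\theta,p}\lesssim\sum_i\EE|v_i|^p_{\theta,p}$.
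\end{proof}

\appendix

\section{Moment inequalities for Poisson integrals}\label{app}

A Banach space has martingale type $p$ if $\EE|\sum_id_i|^p\lesssim\sum_i\EE|d_i|^p$ for all finite martingale difference sequences. Martingale type $p$ implies martingale type $p_0$ for $1<p_0\le p$. The results below are variants of known Burkholder--Rosenthal inequalities; see \cite{ZBL} for spaces of martingale type $p$, and \cite{Dir} for two-sided estimates in $L^q$. We give proofs in the form needed above. For a regular $V$-valued $F$ write $J_n(F)=\|F\|_{L^n(\mu;V)}$, where $n\ge1$ is real.

For every predictable $H\ge0$ we have
\begin{equation}\label{eq:pos}
\Big\|\int H\,d\eta\Big\|_n\lesssim\Big\|\int H\,d\mu\Big\|_n+\Big(\EE\int H^n\,d\mu\Big)^{1/n}.
\end{equation}
Indeed, let $H$ be regular and $Z_t=\int_{(0,t]\times S}H\,d\eta$. Summing the jumps of $Z^n$ gives $Z_\infty^n\lesssim\int(Z_{s-}^{n-1}H+H^n)\,d\eta$. Hence $\EE Z_\infty^n\lesssim\EE[Z_\infty^{n-1}\int H\,d\mu]+\EE\int H^n\,d\mu$, and Young's inequality applies. The general case follows by monotone convergence.

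\begin{lem}\label{lem:good}
Let $\Phi$ be a seminorm on bounded $V$-valued functions of $(t,z)$, supported in sets $[0,T]\times S_0$ as above, with $\Phi(1_Df)\le\Phi(f)$ for measurable $D$. Suppose that for every regular $F$ the process $\Phi(1_{[0,t]}F)$ is adapted, continuous and zero at $t=0$, and that $\|I(F)\|_\rho\lesssim\|\Phi(F)\|_\rho$ for some fixed $\rho\in[1,\infty)$. Then, for $1\le n<\infty$,
\[
\|I(F)\|_n\lesssim\big\|\Phi\big(F1_{|F|\le J_n(F)}\big)\big\|_n+\|J_n(F)\|_n .
\]
\end{lem}

\begin{proof}
The process $\ell_t=J_n(1_{[0,t]}F)$ is continuous and adapted. Let $F'(t,z)=F(t,z)1_{|F(t,z)|\le\ell_t}$ and $F''=F-F'$. Then
\[
\int|F''|\,d\mu\le\int_{\{\ell_t>0\}}\ell_t^{1-n}\,d(\ell_t^n)=n\ell_\infty .
\]
So \eqref{eq:pos} gives $\|I(F'')\|_n\lesssim\|J_n(F)\|_n$.

For $M_t=I_t(F')$ we use Burkholder's good-$\lambda$ method \cite{Bur}. Put $M^*=\sup_t|M_t|$ and $a_t=\Phi(1_{[0,t]}F')+\ell_t$. The jump of $M$ at time $t$ has norm at most $a_t$. For $\lambda>0$ and $0<\eps<1$, let $\tau_1$, $\tau_2$, $\tau_3$ be the first times at which $|M|>\lambda$, $|M|>3\lambda$ and $a>\eps\lambda$, respectively. Let $H=1_{(\tau_1,\tau_2\wedge\tau_3]}F'$. Then $\Phi(H)\le\eps\lambda1_{M^*>\lambda}$. On $\{M^*>3\lambda,\ a_\infty\le\eps\lambda\}$ we have $|M_{\tau_1}|\le2\lambda$, and so $|I(H)|\ge\lambda$. Chebyshev's inequality gives
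\[
\PP(M^*>3\lambda)\le C\eps^\rho\,\PP(M^*>\lambda)+\PP(a_\infty>\eps\lambda).
\]
Integrate against $n\lambda^{n-1}d\lambda$ and take $\eps$ small. Since $\|M^*\|_n<\infty$, we get $\|M^*\|_n\lesssim\|a_\infty\|_n$. Finally, $\Phi(F')\le\Phi(F1_{|F|\le J_n(F)})$.
\end{proof}

If $V$ has martingale type $\rho$, it follows that
\begin{equation}\label{eq:bdg}
\|I(F)\|_n\lesssim\|J_\rho(F)\|_n+1_{n>\rho}\|J_n(F)\|_n .
\end{equation}
For $n>\rho$ this is \eqref{eq:type} and Lemma \ref{lem:good}. For $n\le\rho$ it is \eqref{eq:type} and Lenglart's inequality, as in \cite[Appendix B]{BH}.

\begin{prop}\label{prop:ros}
Let $E$ have martingale type $p$, let $p\le q<\infty$ and $1\le r<\infty$. For a regular $F$ with values in $V=L^q(\Lambda;E)$ put $G(F)=\|F\|_{L^q(\Lambda;L^p(\mu;E))}$. Then
\[
\|I(F)\|_r\lesssim\|G(F)\|_r+\|J_r(F)\|_r+1_{q<r}\|J_q(F)\|_r .
\]
\end{prop}

\begin{proof}
First suppose that $F$ takes finitely many values, each of them a simple function on $\Lambda$. Apply \eqref{eq:bdg} in $E$, with $\rho=p$ and $n=q$, at each point of $\Lambda$, and integrate the $q$-th powers. This gives $\|I(F)\|_q\lesssim\|G(F)+J_q(F)\|_q$. By dominated convergence the same holds for all regular $F$. Now apply Lemma \ref{lem:good} in $V$, with $\Phi=G+J_q$, $\rho=q$ and $n=r$. If $q\ge r$, then $J_q(F1_{|F|\le J_r(F)})\le J_r(F)$, so the term $J_q$ is not needed.
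\end{proof}

\begin{prop}\label{prop:infty}
Let $E$ have martingale type $p$, and let $p<\rho<\min\{2,r\}$. For a regular $F=(F_j)_j$ with values in $V=\ell^\rho(E)$,
\[
\big\|\sup_j|I(F_j)|\big\|_r\lesssim\big\|\sup_j\|F_j\|_{L^p(\mu;E)}\big\|_r+\|J_\rho(F)\|_r+\|J_r(F)\|_r .
\]
\end{prop}

\begin{proof}
By \cite{Pis} we may assume that the norm of $E$ is $p$-smooth. Then $\varphi=|\cdot|^p$ is real differentiable, $|\varphi'(x)|\le p|x|^{p-1}$, and $\varphi(x+y)\le\varphi(x)+\varphi'(x)y+c|y|^p$. Let $M_j(t)=I_t(F_j)$ and $M^*=\sup_{t,j}|M_j(t)|$. The paths of $M_j$ are absolutely continuous between finitely many jumps, so the chain rule gives
\[
|I(F_j)|^p\le I(H_j)+c\,I(H_j')+c\,\|F_j\|^p_{L^p(\mu;E)},\qquad H_j=\varphi'(M_j(s-))F_j,\quad H_j'=|F_j|^p .
\]
Put $n=r/p$ and $D=\|J_\rho(F)\|_r+\|J_r(F)\|_r$. Apply \eqref{eq:bdg} to $H$ in $\ell^\rho$, which has martingale type $\rho$. (Stopping when $\sup_j|M_j|$ becomes large makes $H$ regular, and Fatou's lemma removes the stopping.) We have $|H|_{\ell^\rho}\le p(M^*)^{p-1}|F|_V$, and $J_n(F)\le J_\rho(F)+J_r(F)$ if $n>\rho$. H\"older's inequality gives $\|\sup_j|I(H_j)|\|_n\lesssim\|M^*\|_r^{p-1}D$. Next apply \eqref{eq:bdg} to $H'$ in $\ell^{\rho/p}$, which has martingale type $\rho/p$. This gives $\|\sup_j|I(H_j')|\|_n\lesssim D^p$. By Doob's inequality,
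\[
\|M^*\|_r^p\lesssim\|M^*\|_r^{p-1}D+D^p+\big\|\sup_j\|F_j\|_{L^p(\mu;E)}\big\|_r^p .
\]
Since $\|M^*\|_r<\infty$, Young's inequality finishes the proof.
\end{proof}

The last lemma is an elementary case of the Burkholder--Davis--Gundy inequality of Yaroslavtsev \cite{Yar}.

\begin{lem}\label{lem:umd}
Let $V$ be a UMD space of type $2$, let $1<r<\infty$, and let $F$ be regular. Let $(s_i,z_i)$ be the atoms of $\eta$ in $[0,T]\times S_0$, and let $\eps_i$ be random signs, independent of each other and of everything else. Then
\[
\EE|I(F)|^r\simeq\EE\Big|\sum_i\eps_iF(s_i,z_i)\Big|^r .
\]
\end{lem}

\begin{proof}
For a partition $(t_l)$ of $[0,T]$, the UMD property gives $\EE|I(F)|^r\simeq\EE|\sum_l\eps_l(I_{t_l}(F)-I_{t_{l-1}}(F))|^r$. Let the mesh tend to zero. By type $2$, the contribution of the compensator is $O((\sum_l(t_l-t_{l-1})^2)^{1/2})$ in $L^r$, and so it vanishes. Almost surely the atoms eventually lie in different intervals. The sum of the jumps is bounded by $\|F\|_\infty\,\eta([0,T]\times S_0)$, so dominated convergence applies.
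\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} K.~F. Andersen and R.~T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. 69 (1980/81), 19--31.

\bibitem{BGV} S. Bechtel, F. Germ and M. Veraar, \emph{An extended variational setting for critical SPDEs with L\'evy noise}, arXiv:2412.17420.

\bibitem{BH} Z. Brze\'zniak and E. Hausenblas, \emph{Maximal regularity for stochastic convolutions driven by L\'evy processes}, Probab. Theory Related Fields 145 (2009), 615--637. Numbering refers to the preprint arXiv:0709.3179.

\bibitem{Bur} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{CY} T. Chang and M. Yang, \emph{Stochastic heat equations driven by L\'evy processes}, arXiv:1205.4812.

\bibitem{DP} G. Da Prato, \emph{Some results on linear stochastic evolution equations in Hilbert spaces by the semigroups method}, Stochastic Anal. Appl. 1 (1983), 57--88.

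\bibitem{DL} G. Da Prato and A. Lunardi, \emph{Maximal regularity for stochastic convolutions in $L^p$ spaces}, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. 9 (1998), 25--29.

\bibitem{Dir} S. Dirksen, \emph{It\^o isomorphisms for $L^p$-valued Poisson stochastic integrals}, Ann. Probab. 42 (2014), 2595--2643.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LNVW} E. Lorist, J. van Neerven, M. Veraar and L. Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, arXiv:2608.20266.

\bibitem{LV} E. Lorist and M. Veraar, \emph{Singular stochastic integral operators}, Anal. PDE 14 (2021), 1443--1507.

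\bibitem{MP} R. Mikulevicius and H. Pragarauskas, \emph{On $L_p$-estimates of some singular integrals related to jump processes}, SIAM J. Math. Anal. 44 (2012), 2305--2328.

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{Pis} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem{Tri} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem{VW} M. Veraar and J. van Winden, \emph{No free lunch for continuity of stochastic convolutions}, arXiv:2609.12688.

\bibitem{Yar} I. Yaroslavtsev, \emph{Burkholder--Davis--Gundy inequalities in UMD Banach spaces}, Comm. Math. Phys. 379 (2020), 417--459.

\bibitem{ZBL} J. Zhu, Z. Brze\'zniak and W. Liu, \emph{Maximal inequalities and exponential estimates for stochastic convolutions driven by L\'evy-type processes in Banach spaces with application to stochastic quasi-geostrophic equations}, SIAM J. Math. Anal. 51 (2019), 2121--2167.

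\end{thebibliography}

\end{document}
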